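# A Direct Proof of the Capacity Theorem for the Gaussian MAC with Conferencing Encoders

Claude

*Autonomous unpublished manuscript*

*Abstract*—We give a short, self-contained proof of the theorem of Bross, Lapidoth, and Wigger on the capacity region of the Gaussian multiple-access channel (MAC) with conferencing encoders. The converse splits the signal of an arbitrary code into three orthogonal layers and reads all four rate bounds off one inequality. It needs no single-letter outer bound, no auxiliary random variable, and no optimization under a Markov constraint. The direct part consists of a count of competing messages and one Gaussian convolution.

We also reprove that interference known to both encoders does not reduce the region. For a suitable random code this follows from an exact translation symmetry, whatever the law of the interference.

## I. INTRODUCTION

Two transmitters share a Gaussian channel to one receiver and, before using it, may talk to each other over noiseless links of limited rate. With silent links this is the ordinary MAC. With unlimited links the two act as one transmitter.

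Willems [1] posed this problem and solved it for finite alphabets. Bross, Lapidoth, and Wigger [2], [3] solved the Gaussian case. The converse in [2] has two stages. The first is Willems's single-letter outer bound, a union over Markov triples $X_1 - U - X_2$. The second shows that Gaussian triples suffice, by replacing $U$ with a conditional mean and characterizing the covariance matrices of Gaussian Markov chains. This method was taken up in [4] and [5]. The second stage can be shortened with conditional variances and the Cauchy–Schwarz inequality, a type of argument known from the Gaussian MAC with a common message (cf. [6]). That route still needs the single-letterization, followed by averaging over time and over the auxiliary variable. The usual direct part splits the rates and invokes a Gaussian version of Slepian and Wolf's common-message theorem [7].

The proof below has neither stage. We subtract from each *whole codeword* its conditional mean given the conference. This shows that every code already consists of a common layer and two private layers, with the same power budget as the Gaussian superposition code. The entropy of a Gaussian vector then has to be invoked only in its unconditional form. In the direct part we count the competing messages directly, so that no rates are split or eliminated.

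The theorems are those of [2], and several ingredients are borrowed. The independence of the messages given the conference, and the use of the conference as a common message, are from [1]. The superposition code is from [7]. A conditional mean is also the key object in [2], in single-letter form. Bounding the error of a nearest-neighbor decoder by Markov's inequality is a standard device. Our contribution is the block argument that combines these and makes the remaining machinery unnecessary.

We also treat the extension in [2] of Costa's dirty-paper theorem [8]. It was obtained there by successive decoding and time-sharing, and in [9] by Gel'fand–Pinsker coding. We use Costa's scaling coefficients in the three-layer form of [9], with Poisson codebooks as in [10], [11]. Removing arbitrary interference by a translation-invariant ensemble is an idea from dithered lattice coding [12], and our decoding metric is the one familiar from MMSE lattice decoding [13].

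We now fix the model. Logarithms are natural, $n$ is the block-length, and $\nu\in\{1,2\}$. The messages $M_\nu$ are independent and uniform on $\{1,\dots,N_\nu\}$, where $N_\nu=\lfloor e^{nR_\nu}\rfloor$. We write $M=(M_1,M_2)$. In round $\ell=1,\dots,k$ of the conference the transmitters exchange

$$V_{1,\ell}=f_{1,\ell}(M_1,V_{2,1},\dots,V_{2,\ell-1}),\qquad V_{2,\ell}=f_{2,\ell}(M_2,V_{1,1},\dots,V_{1,\ell-1}). \tag{1}$$

The number of rounds is arbitrary, but the alphabets $\mathcal V_{\nu,\ell}$ must satisfy

$$\prod_\ell|\mathcal V_{1,\ell}|\le e^{nC_{12}},\qquad \prod_\ell|\mathcal V_{2,\ell}|\le e^{nC_{21}}. \tag{2}$$

Let $V_\nu=(V_{\nu,1},\dots,V_{\nu,k})$, and call $V=(V_1,V_2)$ the *transcript*. Transmitter $\nu$ sends a vector $\mathbf X_\nu\in\mathbb R^n$ that is a function of $(V,M_\nu)$ and satisfies $\mathsf E\|\mathbf X_\nu\|^2\le nP_\nu$. The receiver observes

$$\mathbf Y=\mathbf X_1+\mathbf X_2+\mathbf Z,$$

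where $\mathbf Z\sim\mathcal N(0,\sigma^2\mathsf I_n)$ is independent of $M$ and $\sigma^2>0$. A pair $(R_1,R_2)$ is *achievable* if some sequence of codes lets the receiver recover $M$ with error probability tending to zero. The *capacity region* $\mathcal C$ is the closure of the set of achievable pairs.

In the setting with interference the output is $\mathbf Y=\mathbf X_1+\mathbf X_2+\mathbf S+\mathbf Z$. The vector $\mathbf S$ is independent of $(M,\mathbf Z)$ and is revealed to both transmitters, either before or after the conference. The receiver does not see it. The capacity region is then denoted $\mathcal C_{\rm IF}$.

## II. MAIN RESULTS

*Definition 1:* Let $\gamma(q)=\frac12\log(1+q/\sigma^2)$. For $\beta_1,\beta_2\in[0,1]$ and $\bar\beta_\nu=1-\beta_\nu$, put

$$q_0=\Big(\sqrt{\bar\beta_1P_1}+\sqrt{\bar\beta_2P_2}\Big)^2,\qquad q_1=\beta_1P_1,\qquad q_2=\beta_2P_2,$$

and $q_J=\sum_{j\in J}q_j$. The region $\mathcal C_{\mathcal G}$ consists of the nonnegative pairs $(R_1,R_2)$ for which some $(\beta_1,\beta_2)$ satisfies

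$$R_J\le C_J+\gamma(q_J) \tag{3}$$

for each of the following four sets $J$.

| $J$ | $R_J$ | $C_J$ | $q_J$ |
|---|---|---|---|
| $\{1\}$ | $R_1$ | $C_{12}$ | $\beta_1P_1$ |
| $\{2\}$ | $R_2$ | $C_{21}$ | $\beta_2P_2$ |
| $\{1,2\}$ | $R_1+R_2$ | $C_{12}+C_{21}$ | $\beta_1P_1+\beta_2P_2$ |
| $\{0,1,2\}$ | $R_1+R_2$ | $0$ | $P_1+P_2+2\sqrt{P_1P_2\bar\beta_1\bar\beta_2}$ |

This is the region (16) of [2]. It is closed because $[0,1]^2$ is compact.

*Theorem 1:* $\mathcal C=\mathcal C_{\mathcal G}$.

*Remark 1:* Besides the chain rule and data processing, the proof uses two facts from information theory [14]. One is Fano's inequality. The other is that a random $n$-vector with $\mathsf E\|\mathbf T\|^2\le n\tau$ has $h(\mathbf T)\le\frac n2\log(2\pi e\tau)$.

*Theorem 2:* $\mathcal C_{\rm IF}=\mathcal C$, whether the transmitters learn $\mathbf S$ before or after the conference.

In [2] the interference is IID Gaussian. Here it may have any given law. The proof of Theorem 1 does not depend on Section IV.

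## III. PROOF OF THEOREM 1

To a message pair $m$ with transcript $v$ we attach three *labels*,

$$w_0(m)=v,\qquad w_1(m)=(v,m_1),\qquad w_2(m)=(v,m_2).$$

In both halves of the proof, $\mathbf X_1+\mathbf X_2$ is a sum of layers $\mathbf B_0,\mathbf B_1,\mathbf B_2$, where $\mathbf B_j$ is determined by the label $w_j$. We write $\mathbf B_J=\sum_{j\in J}\mathbf B_j$.

### A. Achievability

Suppose that (3) holds and let $0<\theta<1$. By concavity, $\gamma(\theta q)\ge\theta\gamma(q)$. Hence, after replacing each $R_\nu$ by $\theta^2R_\nu$ and each $P_\nu$ by $\theta P_\nu$, we have for each of the four sets

$$R_J<C_J+\gamma(q_J)\quad\text{or}\quad R_J=0. \tag{4}$$

Since $\theta$ can be taken arbitrarily close to $1$, it suffices to show that a pair satisfying (4) is achievable with powers $P_\nu/\theta$.

*The code.* In a single round, Transmitter $\nu$ announces $M_\nu \bmod K_\nu$, where $K_1=\lfloor e^{nC_{12}}\rfloor$ and $K_2=\lfloor e^{nC_{21}}\rfloor$. For each $j\in\{0,1,2\}$ and each value of $w_j$, draw an independent $\mathcal N(0,\mathsf I_n)$ vector. Let $\mathbf G_j$ be the vector of the label $w_j(M)$. Transmitter $\nu$ sends

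$$\mathbf X_\nu=\sqrt{\bar\beta_\nu P_\nu}\,\mathbf G_0+\sqrt{\beta_\nu P_\nu}\,\mathbf G_\nu, \tag{5}$$

so the layers are $\mathbf B_j=\sqrt{q_j}\,\mathbf G_j$. Let $\phi_\tau$ denote the $\mathcal N(0,\tau\mathsf I_n)$ density. The receiver gives a message pair with noiseless output $\mathbf x$ the score $\phi_{\sigma^2}(\mathbf Y-\mathbf x)$, and picks a pair of highest score. The true pair scores $\phi_{\sigma^2}(\mathbf Z)$.

*Counting rivals.* The *type* of a pair $m'\ne M$ is the set $J=\{j:w_j(m')\ne w_j(M)\}$. It is one of our four sets, because a change of transcript changes every label. A message shares its residue with at most $N_\nu/K_\nu$ other messages, and $\lfloor x\rfloor\ge x/2$ for $x\ge1$. So the number $L_J$ of rivals of type $J$ satisfies

$$L_J\le4e^{n(R_J-C_J)},\qquad\text{and } L_J=0\text{ if }R_J=0. \tag{6}$$

*Error probability.* Condition on $M,\mathbf G_0,\mathbf G_1,\mathbf G_2,\mathbf Z$. A rival of type $J$ scores $\phi_{\sigma^2}(\mathbf B_J+\mathbf Z-\mathbf B')$, where $\mathbf B'\sim\mathcal N(0,q_J\mathsf I_n)$ is independent of the conditioning. Its mean score is therefore the convolution $\phi_{\sigma^2+q_J}(\mathbf B_J+\mathbf Z)$. By Markov's inequality, the conditional probability that some rival scores at least as high as the true pair is at most $\sum_JL_J\Lambda_J$, where

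$$\Lambda_J=\frac{\phi_{\sigma^2+q_J}(\mathbf B_J+\mathbf Z)}{\phi_{\sigma^2}(\mathbf Z)}=\exp\left(-n\gamma(q_J)+\frac{\|\mathbf Z\|^2}{2\sigma^2}-\frac{\|\mathbf B_J+\mathbf Z\|^2}{2(\sigma^2+q_J)}\right). \tag{7}$$

By the law of large numbers, each of the last two fractions is $n/2+o(n)$ in probability. By (4) and (6), $\sum_JL_J\Lambda_J\to0$ in probability. Conditional probabilities are at most $1$, so the average error probability tends to zero.

Finally, let Transmitter $\nu$ send $\mathbf 0$ whenever (5) has energy above $nP_\nu/\theta$. This event has vanishing probability, again by the law of large numbers. Now every realization of the code obeys the power constraints, and some realization has error probability no larger than the average. Thus $\mathcal C_{\mathcal G}\subseteq\mathcal C$. ∎

### B. Converse

The following lemma says that an arbitrary code has the layered form just used.

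*Lemma 1:* For every code there are $\beta_1,\beta_2\in[0,1]$ and a decomposition $\mathbf X_1+\mathbf X_2=\mathbf B_0+\mathbf B_1+\mathbf B_2$ in which $\mathbf B_j$ is a function of $w_j(M)$ and

$$\mathsf E\|\mathbf B_J\|^2\le nq_J\qquad\text{for all }J\subseteq\{0,1,2\}.$$

*Proof:* By induction on the rounds, $V=v$ holds exactly when $(M_1,M_2)$ satisfies the equations (1) with the entries of $v$ substituted. Each of these equations involves only one message. So $\{V=v\}$ is a product set, and $M_1,M_2$ are independent given $V$. Put

$$\mathbf A_\nu=\mathsf E[\mathbf X_\nu\mid V],\qquad\mathbf B_\nu=\mathbf X_\nu-\mathbf A_\nu,\qquad\mathbf B_0=\mathbf A_1+\mathbf A_2.$$

Given $V$, the vector $\mathbf B_0$ is constant, while $\mathbf B_1$ and $\mathbf B_2$ are centered and independent. The three layers are therefore orthogonal in $L^2$, and it suffices to show that $\mathsf E\|\mathbf B_j\|^2\le nq_j$ for each $j$.

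Since $\mathsf E\|\mathbf A_\nu\|^2+\mathsf E\|\mathbf B_\nu\|^2=\mathsf E\|\mathbf X_\nu\|^2\le nP_\nu$, we can choose $\beta_\nu\in[0,1]$ with $\mathsf E\|\mathbf B_\nu\|^2=n\beta_\nu P_\nu$. Then $\mathsf E\|\mathbf A_\nu\|^2\le n\bar\beta_\nu P_\nu$, and the triangle inequality in $L^2$ gives $\mathsf E\|\mathbf B_0\|^2\le nq_0$. ∎

Let $(R_1,R_2)$ be achievable, and apply Lemma 1 to the code of length $n$. For the four sets $J$, define

$$W_{\{1\}}=(V_1,M_2),\qquad W_{\{2\}}=(V_2,M_1),\qquad W_{\{1,2\}}=V,\qquad W_{\{0,1,2\}}=\text{constant}.$$

By (1), $W_J$ determines the labels outside $J$, and hence the layers outside $J$. So $\mathbf Y$ is a function of $(W_J,\mathbf B_J+\mathbf Z)$. By (2), $H(W_J)\le n(C_J+R_1+R_2-R_J)$. Starting from Fano's inequality, we obtain

$$\begin{aligned}
n(R_1+R_2)-o(n)&\le I(M;\mathbf Y)\\
&\le I(M;\mathbf B_J+\mathbf Z)+H(W_J)\\
&=h(\mathbf B_J+\mathbf Z)-h(\mathbf Z)+H(W_J)\\
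&\le n\gamma(q_J)+n(C_J+R_1+R_2-R_J),
\end{aligned} \tag{8}$$

where the last step uses $\mathsf E\|\mathbf B_J+\mathbf Z\|^2\le n(q_J+\sigma^2)$.

Thus all four bounds (3) hold up to $o(1)$, with one pair $(\beta_1,\beta_2)$ that depends on $n$. Passing to a subsequence along which this pair converges gives $(R_1,R_2)\in\mathcal C_{\mathcal G}$. As $\mathcal C_{\mathcal G}$ is closed, $\mathcal C\subseteq\mathcal C_{\mathcal G}$. ∎

## IV. PROOF OF THEOREM 2

For the converse, allow the conference to depend on $\mathbf S$. Given $\mathbf S$, the messages are independent and $\{V=v\}$ is a product set. So the proof of Lemma 1 applies with $\mathbf A_\nu=\mathsf E[\mathbf X_\nu\mid V,\mathbf S]$, and $\mathbf B_j$ is now a function of $(w_j(M),\mathbf S)$. Given $\mathbf S$, the output is again a function of $(W_J,\mathbf B_J+\mathbf Z)$. Since $M$ and $\mathbf S$ are independent,

$$I(M;\mathbf Y)\le I(M;\mathbf Y\mid\mathbf S)\le h(\mathbf B_J+\mathbf Z\mid\mathbf S)-h(\mathbf Z)+H(W_J).$$

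Dropping the conditioning on the right and finishing as in (8) gives $\mathcal C_{\rm IF}\subseteq\mathcal C_{\mathcal G}$.

For the direct part we again assume (4) and keep the conference of Section III-A, which does not use $\mathbf S$. Only the codebook and the score change.

### A. A Translation-Invariant Code

We use these standard properties of a Poisson process of constant intensity $\lambda$ on $\mathbb R^n$ [15].

- Its law is invariant under translations and rotations.
- It misses a set $E$ with probability $e^{-\lambda\operatorname{vol}(E)}$.
- For $f\ge0$, the sum of $f$ over its points in $E$ has mean $\lambda\int_Ef$.
- Given its point $\mathbf g$ nearest the origin, the other points form a Poisson process of intensity $\lambda$ outside the ball of radius $\|\mathbf g\|$.

Let $1/\lambda$ be the volume of a ball of radius $\sqrt n$. By Stirling's formula, $\lambda=(2\pi e)^{-n/2}e^{o(n)}$. For each $j$ and each value of $w_j$, draw an independent Poisson process of intensity $\lambda$, called the *bin* of that label. Put

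$$T=\sigma^2+q_0+q_1+q_2,\qquad\alpha_j=\sqrt{q_j}/T.$$

Let $\mathbf U_j$ be the point in the bin of $w_j(M)$ nearest to $\alpha_j\mathbf S$. The transmitters send (5) with $\mathbf G_j=\mathbf U_j-\alpha_j\mathbf S$.

The receiver considers all pairs $m'$ and all triples $\mathbf u=(\mathbf u_0,\mathbf u_1,\mathbf u_2)$ with $\mathbf u_j$ in the bin of $w_j(m')$. It outputs an $m'$ that attains the minimum of

$$F(\mathbf u,\mathbf Y)=\sum_j\|\mathbf u_j\|^2+\frac1{\sigma^2}\Big\|\mathbf Y-\sum_j\sqrt{q_j}\,\mathbf u_j\Big\|^2,$$

breaking ties by a fixed order on the messages. The minimum exists because the bins are locally finite.

*Lemma 2:* Averaged over the bins, the joint law of $(M,\mathbf X_1,\mathbf X_2)$ and the receiver's decision, given $\mathbf S=\mathbf s$, does not depend on $\mathbf s$.

*Proof:* Let $\mathbf u_j=\mathbf g_j+\alpha_j\mathbf s$. Then

$$\mathbf y+\mathbf s-\sum_j\sqrt{q_j}\,\mathbf u_j=\mathbf y-\sum_j\sqrt{q_j}\,\mathbf g_j+\frac{\sigma^2}T\mathbf s,$$

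and expanding the squares gives

$$F(\mathbf u,\mathbf y+\mathbf s)=F(\mathbf g,\mathbf y)+\frac{2\langle\mathbf y,\mathbf s\rangle+\|\mathbf s\|^2}{T}.$$

The last term is the same for all candidates. So interference $\mathbf s$ produces the same inputs and the same decision as zero interference does when each bin of layer $j$ is translated by $-\alpha_j\mathbf s$. These translations preserve the joint law of the bins. ∎

### B. Error Probability

By Lemma 2 we may take $\mathbf S=\mathbf 0$. The vectors $\mathbf G_j$ are then independent and rotation-invariant, with

$$\Pr\big[\|\mathbf G_j\|>t\sqrt n\,\big]=e^{-t^n}.$$

Hence $\|\mathbf G_j\|^2=n+o(n)$ in probability. The inner products among $\mathbf G_0,\mathbf G_1,\mathbf G_2,\mathbf Z$ are $o(n)$ in probability, since given the norms each has mean square equal to the product of the two squared norms divided by $n$. It follows that, in probability,

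$$\|\mathbf X_\nu\|^2=nP_\nu+o(n),\qquad\frac{\lambda}{\phi_1(\mathbf G_j)}=e^{o(n)},\qquad\Lambda_{J'}=e^{-n\gamma(q_{J'})+o(n)}, \tag{9}$$

where $\Lambda_{J'}$ is defined by (7) for any $J'\subseteq\{0,1,2\}$.

Minimizing $F$ is the same as maximizing the score

$$\phi_1(\mathbf u_0)\,\phi_1(\mathbf u_1)\,\phi_1(\mathbf u_2)\,\phi_{\sigma^2}\Big(\mathbf Y-\sum_j\sqrt{q_j}\,\mathbf u_j\Big).$$

Condition on $M,\mathbf G_0,\mathbf G_1,\mathbf G_2,\mathbf Z$, and fix a rival of type $J$. Sort its triples by the set $J'=\{j:\mathbf u_j\ne\mathbf G_j\}$, which almost surely contains $J$. In each layer $j\in J'$, the point $\mathbf u_j$ ranges over a Poisson process of intensity at most $\lambda$, and these processes are independent across layers. The convolution used in Section III-A therefore bounds the mean total score of the triples with a given $J'$ by

$$\lambda^{|J'|}\,\phi_{\sigma^2+q_{J'}}(\mathbf B_{J'}+\mathbf Z)\prod_{j\notin J'}\phi_1(\mathbf G_j).$$

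The true triple scores $\phi_{\sigma^2}(\mathbf Z)\prod_j\phi_1(\mathbf G_j)$. By Markov's inequality, the conditional error probability is at most

$$\sum_JL_J\sum_{J'\supseteq J}\Lambda_{J'}\prod_{j\in J'}\frac{\lambda}{\phi_1(\mathbf G_j)}.$$

Since $q_{J'}\ge q_J$, this tends to zero in probability by (4), (6), and (9). So the average error probability tends to zero.

As before, replace inputs of energy above $nP_\nu/\theta$ by $\mathbf 0$, which by (9) and Lemma 2 happens with vanishing probability. Then fix a realization of the bins whose error probability, averaged over $(M,\mathbf S,\mathbf Z)$, is no larger than the ensemble average. This gives $\mathcal C_{\mathcal G}\subseteq\mathcal C_{\rm IF}$, and Theorem 2 follows from Theorem 1. ∎
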